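\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}
\def\re{\mathrm{Re}}
\def\im{\mathrm{Im}}
\def\tr{\mathrm{Tr}}
\title{{\bf $B\rightarrow K\tau^+\tau^-$ decay in the general two Higgs doublet model:\\
the neutral Higgs couplings without hadronic input}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the decay $B\to K\tau^+\tau^-$ determines the complex ratios $C_{Q_1}/C_{10}$ and
$C_{Q_2}/C_{10}$, which describe neutral Higgs boson exchange, with no knowledge of the form
factors or of the charm loop, provided $C_{Q_1}C_{10}\neq0$. The determination rests on a linear
sum rule for weighted event counts. The sum rule is exact in QCD, holds at leading order in QED
for the most general dimension six Hamiltonian, and is valid in any $q^2$ bin, including those
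with charmonium resonances. The weights are given in closed form for hadronic and leptonic $\tau$
decays. They contain only the $B$ momentum and the visible momenta, so neither $\tau$ has to be
reconstructed. One of the moments gives the $CP$ phase of $C_{Q_1}/C_{10}$ directly and, unlike
the $CP$ asymmetry in the forward-backward asymmetry, needs no strong phase. In the general two
Higgs doublet model (model III) the moments fix the whole decay amplitude at each $q^2$, up to a
common phase.
\end{abstract}

\section{Introduction}

The transition $b\to s\tau^+\tau^-$ is a natural place to look for an extended Higgs sector. It
is loop suppressed in the Standard Model (SM), and the large $\tau$ mass favors scalar exchange.
The present limit is $Br(B^+\to K^+\tau^+\tau^-)<5.6\times10^{-4}$ at $90\%$ C.L.~\cite{Belle}.
The SM predicts about $1.5\times10^{-7}$ for $q^2>14.18$ GeV$^2$, and the $\psi(2S)$ raises the
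full-range value by an order of magnitude~\cite{Balta}.

Neutral Higgs boson (NHB) exchange generates scalar and pseudoscalar operators with Wilson
coefficients $C_{Q_1}$ and $C_{Q_2}$. Their effect on this decay was studied in
\cite{ASOK,Demir}. Iltan~\cite{Iltan} analysed the model III version of the two Higgs doublet
model and proposed the forward-backward asymmetry $A_{FB}$ and its $CP$ asymmetry
$A_{CP}(A_{FB})$ as probes, with predicted sizes of order $10^{-2}$ and $10^{-3}$. The spin-summed
distribution is now known for the complete operator basis~\cite{BHP}, and the model III
coefficients are known at leading order for generic Yukawa couplings~\cite{CMW}.

These two asymmetries have three drawbacks. They are defined through the $\tau$ direction, which
the neutrinos hide. They are proportional to the vector amplitude, which contains the charm loop
and is resonant over much of the physical region. Finally, $A_{CP}(A_{FB})$ needs a strong phase,
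and this phase must be known before a weak phase can be extracted.

More information is carried by the $\tau$ spins. Polarization asymmetries and polarized
forward-backward asymmetries were computed in \cite{Aliev,CGCJ}, assuming known $\tau$ momenta
and using calculated form factors. Kamenik et al.~\cite{Kamenik} proposed to reconstruct the
$\tau$ momenta from decay vertices, and found a ratio of polarizations which measures $f_+/f_0$
when scalar and tensor operators are absent. Polonsky and Smolkovi\v{c}~\cite{PS} recently
constructed spin observables for $B_s\to\tau^+\tau^-$, where $C_{Q_2}$ and $C_{10}$ occur in one
fixed combination. In $B\to K^*\ell^+\ell^-$ there are scalar-sensitive observables in which the
form factors cancel at leading order at large recoil~\cite{MMRV}, a region that $\tau$ pairs
cannot reach.

The idea of reading $\tau$ properties from visible momenta was developed for the single $\tau$ of
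$b\to c\tau\nu$ decays~\cite{Alonso,Penalva}. For a $\tau$ pair decaying to two pions the
kinematics has a twofold ambiguity~\cite{Kuhn}. Ai et al.~\cite{Ai} showed that exactly one
spin-correlation mode is then lost, and recovered the others by iterative unfolding. In our decay
the lost mode is the $CP$-odd interference of the scalar and pseudoscalar amplitudes.

In this work we remove all three drawbacks. We construct explicit weights of the visible momenta
whose averages are the four complex products of a spin-zero and a spin-one amplitude of the $\tau$
pair. They exist also for leptonic $\tau$ decays, where the kinematic ambiguity is continuous.
From them we obtain the sum rule (\ref{sumrule}) and its solution (\ref{solution}), which gives
$C_{Q_1}/C_{10}$ and $C_{Q_2}/C_{10}$ with their phases. The mode lost in \cite{Ai} is recovered as
a by-product. To our knowledge the weights, the sum rule and this determination are new. Three
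standard ingredients are used: the method of moments~\cite{Beaujean}, the fact that triple
products need no strong phase~\cite{Valencia}, and the merging of the pseudoscalar and timelike
axial amplitudes through the equations of motion~\cite{Altmannshofer}.

We work to leading order in the weak and electromagnetic interactions, with operators of
dimension at most six, narrow $\tau$ leptons and SM $\tau$ decays. The $B$ momentum is taken as
known, as it is with a fully reconstructed tag. No approximation is made in QCD.

Section 2 derives the moments and the sum rule. Section 3 compares them with $A_{FB}$ and
$A_{CP}(A_{FB})$, applies them to the model III and lists our conclusions. The matrix element is
derived in Appendix A and the weights in Appendix B.

\section{The exclusive $B\rightarrow K\tau^+\tau^-$ decay}

We consider $B^-\to K^-\tau^+\tau^-$ in the rest frame of $q=p_B-p_K$. Let $\bm n$ and $\bm k$ be
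the directions of the kaon and of the $\tau^-$, and define
\begin{equation}
z=\bm n\cdot\bm k\,,\qquad s=\frac{q^2}{m_B^2}\,,\qquad
\eps=\frac{2m_\tau}{\sqrt{q^2}}\,,\qquad v=\sqrt{1-\eps^2}\,.
\end{equation}
We use the $2\times2$ matrices
\begin{equation}
\sigma_k=\bm\sigma\cdot\bm k\,,\qquad \Sigma=\bm\sigma\cdot(\bm n-z\bm k)\,,\qquad
\tilde\Sigma=\bm n\cdot(\bm k\times\bm\sigma)=i\sigma_k\Sigma\,,
\end{equation}
which satisfy $\sigma_k\Sigma=-\Sigma\sigma_k$ and $\Sigma^2=1-z^2$. As shown in Appendix A, the
most general matrix element is
\begin{eqnarray}
{\cal M}&=&-\frac{G\alpha_{em}}{2\sqrt2\pi}V_{tb}V_{ts}^*\,\sqrt{q^2}\;
\chi_-^\dagger\Psi\chi_+\,,\nonumber\\
\Psi&=&(P+zU)-(S+zL)\,\sigma_k-(V+A\sigma_k)\,\Sigma\,,
\label{Psi}
\end{eqnarray}
where $\chi_\mp$ are two-component spinors. The six amplitudes depend only on $s$. The pair has
spin zero in $S$ and $P$, and spin one in the other four. Three of the amplitudes are given by
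local matrix elements,
\begin{equation}
S=v\,C_{Q_1}H\,,\qquad P=(C_{Q_2}+\kappa\,C_{10})\,H\,,\qquad A=2v|\bm p_K|f_+\,C_{10}\,,
\label{SPA}
\end{equation}
with
\begin{equation}
H=\frac{m_B^2-m_K^2}{m_b-m_s}\,f_0\,,\qquad \kappa=\frac{2m_\tau(m_b-m_s)}{q^2}\,.
\end{equation}
If the chirality flipped operators are present, each $C_i$ stands for $C_i+C_i'$. The amplitudes
$V$, $L$ and $U$ collect $C_7$, $C_9$, the tensor operators and all long distance effects. We treat
them as arbitrary complex functions of $s$. In the model III there are no tensor operators, and
$U=0$, $L=\eps V$.

In the rest frame of a $\tau$, let $\bm a$ be the direction of its visible decay product, $d\mu$
the normalized unpolarized decay distribution and $\alpha$ the analysing power~\cite{Tsai}. The
decays enter through the matrices $D_\mp=1+\alpha_\mp\,\bm\sigma\cdot\bm a_\mp$. The sign is the
same for both charges, because the $\tau^+$ has the opposite analysing power and its spin operator
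on $\chi_+$ is $-\bm\sigma$. Apart from the $\tau$ branching ratios, the decay rate is
\begin{equation}
d\Gamma={\cal N}(s)\,ds\,\frac{d\Omega_k}{4\pi}\,d\mu_-\,d\mu_+\;
\frac12\tr\big[D_-\Psi D_+\Psi^\dagger\big]\,,
\label{rate}
\end{equation}
where
\begin{equation}
{\cal N}=\frac{G^2\alpha_{em}^2|V_{tb}V_{ts}^*|^2m_B^3}{2^{10}\pi^5}\,s\,v\sqrt\lambda\,,
\end{equation}
$\lambda=(1-r-s)^2-4rs$ and $r=m_K^2/m_B^2$. For a function $w$ of the event we define $\la w\ra$,
at fixed $s$, by
\begin{equation}
[w]\equiv\int w\,d\Gamma=\int ds\,{\cal N}\,\la w\ra\,.
\end{equation}
Up to a common normalization, $[w]$ is the expected sum of $w$ over the events in a bin.

Integrating over the $\tau$ decays in the model III leaves
\begin{equation}
\frac12\tr\,\Psi\Psi^\dagger=|P|^2+|S+\eps zV|^2+(1-z^2)\big(|V|^2+|A|^2\big)\,,
\label{unpol}
\end{equation}
which reproduces the double differential rate of \cite{Iltan}. In particular
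\begin{equation}
A_{FB}=\frac{1}{[1]}\int ds\,{\cal N}\,\eps\,\re(SV^*)\,.
\label{AFB}
\end{equation}

We now turn to the visible momenta $\bm p_\mp$ and energies $E_\mp$ in the $q$ rest frame. Take
one $\tau$ with flight direction $\bm e=\pm\bm k$. A function $f$ of its visible momentum defines
the matrix $\int d\mu\,f\,D$, and we write $f\to\int d\mu\,f\,D$. In Appendix B we construct, for
$\tau\to\pi\nu,\,K\nu,\,\rho\nu$ and $\ell\nu\bar\nu$, a scalar $\eta$ and three vectors $\bm d$,
$\bm h$, $\bm t$ such that
\begin{equation}
\eta\to\sigma_e\,,\qquad \bm d\to\bm e\,,\qquad \bm h\to\bm e\,\sigma_e\,,\qquad
\bm t\to\bm\sigma_\perp\,,
\label{dictionary}
\end{equation}
where $\sigma_e=\bm\sigma\cdot\bm e$ and $\bm\sigma_\perp=\bm\sigma-\bm e\,\sigma_e$. Here $\eta$
is linear in $E$, and each vector is $\bm p$ times a polynomial in $E$. These weights do not depend
on $\bm e$, yet eq.~(\ref{dictionary}) holds for every $\bm e$.

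The two decay integrals in eq.~(\ref{rate}) factorize. Hence, if $f_\mp\to O_\mp$,
\begin{equation}
\la f_-f_+\ra=(O_-,O_+)\equiv\int_{-1}^1\frac{dz}{2}\,\frac12
\tr\big[O_-\Psi O_+\Psi^\dagger\big]\,.
\label{pair}
\end{equation}
This lets us measure the normal polarization $\tilde\Sigma$, which is absent from
eq.~(\ref{dictionary}). One $\tau$ supplies $\bm\sigma_\perp$ and the other supplies $\bm k$.

Let one of $O_\mp$ be $\Sigma$ or $\tilde\Sigma$, and the other be $1$ or $\sigma_k$. The trace
then contains only the interference of the last term of $\Psi$ with the first two. It is
proportional to $1-z^2$, so the terms $zU$ and $zL$ integrate to zero, and
\begin{equation}
(O_-,O_+)=-\int_{-1}^1\frac{dz}{2}\,\re\,
\tr\big[O_-(P-S\sigma_k)\,O_+\Sigma\,(V^*+A^*\sigma_k)\big]\,.
\end{equation}
Using $\Sigma\sigma_k\Sigma=-(1-z^2)\sigma_k$ and the average value $2/3$ of $1-z^2$, we find
\begin{equation}
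\begin{aligned}
(\Sigma,1)&=-\tfrac43\re(PV^*+SA^*)\,, &\quad (1,\Sigma)&=-\tfrac43\re(PV^*-SA^*)\,,\\
(\tilde\Sigma,\sigma_k)&=-\tfrac43\im(PV^*+SA^*)\,, &
(\sigma_k,\tilde\Sigma)&=+\tfrac43\im(PV^*-SA^*)\,,\\
(\Sigma,\sigma_k)&=+\tfrac43\re(PA^*+SV^*)\,, &
(\sigma_k,\Sigma)&=-\tfrac43\re(PA^*-SV^*)\,,\\
(\tilde\Sigma,1)&=+\tfrac43\im(PA^*+SV^*)\,, & (1,\tilde\Sigma)&=+\tfrac43\im(PA^*-SV^*)\,.
\end{aligned}
\label{traces}
\end{equation}
We therefore introduce the complex weights
\begin{eqnarray}
x_\mp&=&-\tfrac34\,\bm n\cdot\big(\bm t_\mp\pm i\,\bm h_\pm\times\bm t_\mp\big)\,,\nonumber\\
y_\mp&=&-\tfrac34\,\bm n\cdot\big(\eta_\pm\bm t_\mp\pm i\,\bm d_\pm\times\bm t_\mp\big)\,.
\end{eqnarray}
For the $\tau^+$ we have $\eta_+\to-\sigma_k$, $\bm d_+\to-\bm k$ and $\bm h_+\to\bm k\sigma_k$.
Eq.~(\ref{traces}) then gives $\la x_\mp\ra=PV^*\pm SA^*$ and $\la y_\mp\ra=PA^*\pm SV^*$. With
\begin{equation}
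\begin{aligned}
w_{SA}&=\tfrac12(x_--x_+)\,, &\qquad w_{PV}&=\tfrac12(x_-+x_+)\,,\\
w_{SV}&=\tfrac12(y_--y_+)\,, & w_{PA}&=\tfrac12(y_-+y_+)\,,
\end{aligned}
\end{equation}
we obtain
\begin{equation}
\la w_{SX}\ra=SX^*\,,\qquad \la w_{PX}\ra=PX^*\,,\qquad X=V,A\,.
\label{moments}
\end{equation}
The two $\tau$ leptons may decay in different modes. The real parts of these weights are
forward-backward moments of the visible particles. The imaginary parts are energy weighted triple
products $\bm n\cdot(\bm p_-\times\bm p_+)$.

By eq.~(\ref{SPA}), $S$ and $P$ contain the same hadronic matrix element, so that
$(C_{Q_2}+\kappa C_{10})\,S=v\,C_{Q_1}P$. We multiply this identity by $X^*$ and by an arbitrary
function $g(s)$, and integrate. The result is the sum rule
\begin{equation}
\boxed{\;C_{Q_2}\,[g\,w_{SX}]+C_{10}\,[g\,\kappa\,w_{SX}]=C_{Q_1}\,[g\,v\,w_{PX}]\;}
\qquad X=V,A\,.
\label{sumrule}
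\end{equation}
Each bracket is a sum over events of a known function of measured momenta. No form factor and no
long distance amplitude appears. Since $g$ is arbitrary, the bins need not be narrow, the
resonances need not be vetoed, and an efficiency that depends only on $s$ needs no correction.

Two bins are enough to solve the sum rule. Take $X=A$, $g=1$ and two disjoint intervals of $s$,
labelled $i=1,2$. Then
\begin{equation}
[w_{SA}]_i=C_{Q_1}C_{10}^*\,\mu_i\,,\qquad
\mu_i=\int_i ds\,{\cal N}\,2v^2|\bm p_K|\,f_+H\,.
\label{mu}
\end{equation}
The form factors are real by time reversal and positive in the physical region~\cite{HPQCD}, so
$\mu_i>0$. We use this qualitative fact only to show that the denominators below do not vanish.
Assume $C_{10}\neq0$. Then $C_{Q_1}=0$ if and only if $[w_{SA}]_i=0$. Otherwise we form the
measured ratios
\begin{equation}
\kappa_i=\frac{[\kappa\,w_{SA}]_i}{[w_{SA}]_i}\,,\qquad
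R_i=\frac{[v\,w_{PA}]_i}{[w_{SA}]_i}\,.
\end{equation}
Each $\kappa_i$ is an average of the monotonic function $\kappa(s)$ with a positive weight, hence
$\kappa_1\neq\kappa_2$. The sum rule reads $R_i=(C_{Q_2}+\kappa_iC_{10})/C_{Q_1}$. Therefore
$R_1\neq R_2$, and
\begin{equation}
\boxed{\;\frac{C_{Q_1}}{C_{10}}=\frac{\kappa_1-\kappa_2}{R_1-R_2}\,,\qquad
\frac{C_{Q_2}}{C_{10}}=\frac{\kappa_1R_2-\kappa_2R_1}{R_1-R_2}\;}
\label{solution}
\end{equation}
as complex numbers, with no discrete ambiguity. The quark masses only set the units. If $m_b-m_s$
is dropped from $\kappa$, the same formulas give the renormalization group invariants
$C_{Q_{1,2}}/[(m_b-m_s)C_{10}]$. Further bins, and the choice $X=V$, overconstrain the solution.

The amplitudes themselves can also be recovered. From eqs.~(\ref{Psi}) and (\ref{pair}),
\begin{equation}
\la1+\eta_-\eta_+\ra=(1,1)-(\sigma_k,\sigma_k)=\tfrac43\big(|V|^2+|A|^2\big)\,.
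\label{norm}
\end{equation}
Suppose that neither $(S,P)$ nor $(V,A)$ vanishes. The four moments (\ref{moments}) form a matrix
of rank one, which gives the complex ratio $V:A$. Eq.~(\ref{norm}) then fixes $(V,A)$ up to a
phase, and eq.~(\ref{moments}) gives $S$ and $P$ relative to that phase. In the model III this is
the complete matrix element at the given $s$.

For the $CP$ conjugate decay all of the above holds with the weak phases reversed, if the weights
are evaluated at $\bm n\to-\bm n$, $\bm p_\mp\to-\bm p_\pm$. This substitution exchanges
$x_-\leftrightarrow x_+$ and $y_-\leftrightarrow y_+$. It changes the sign of $w_{SX}$ and leaves
$w_{PX}$ unchanged.

Finally, the sum rule extends to $B\to K\pi\tau^+\tau^-$ when the $K\pi$ system is in $S$ and $P$
waves of arbitrary line shape. Let $\bm n$ be the direction of the total $K\pi$ momentum. The
weights are invariant under rotations about $\bm n$, so different helicities of the $\tau$ pair do
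not interfere. Helicities $\pm1$ contribute in proportion to $\sin^2\theta_K$, where $\theta_K$ is
the $K\pi$ helicity angle, and are removed by including the factor $5\cos^2\theta_K-1$ in $g$. The
helicity zero part has the form (\ref{Psi}). Parity gives $\la K\pi|\bar sb|B\ra=0$, because no
pseudoscalar can be formed from three momenta. Thus $S$ and $P$ are both proportional to
$\la K\pi|\bar s\gamma_5b|B\ra$, and by eq.~(\ref{ward}) the sum rule holds with $C_i-C_i'$ in
place of $C_i+C_i'$ and $m_b+m_s$ in place of $m_b-m_s$.

\section{Discussion}

We first compare the new moments with the asymmetries of \cite{Iltan}. For this comparison let
only $C_{Q_1}$ and $C_{Q_2}$ carry weak phases, so that the two conjugate rates are equal. Put
$\phi=\arg(C_{Q_1}/C_{10})$. Eq.~(\ref{AFB}) gives
\begin{equation}
A_{FB}=\frac{\re(C_{Q_1}I^*)}{[1]}\,,\qquad
A_{CP}(A_{FB})\equiv\frac{A_{FB}-\bar A_{FB}}{A_{FB}+\bar A_{FB}}=\tan\phi\,\tan\delta\,,
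\end{equation}
where $I=\int ds\,{\cal N}\eps vHV$ and $\delta=\arg I$. Both asymmetries depend on an integral
over the charm resonances. Without $\delta$ they do not determine $\phi$, and the second one
vanishes with $\delta$. In contrast, eq.~(\ref{mu}) gives
\begin{equation}
\frac{\im\,[w_{SA}]}{\re\,[w_{SA}]}=\tan\phi
\label{phase}
\end{equation}
in any single bin, for a single $B$ charge, and whatever the phases of the other coefficients.
The factor $\tan\delta$ has disappeared.

The direct way to see $CP$ violation in the spin-zero amplitudes would be to measure $\im(PS^*)$.
In eq.~(\ref{rate}) this quantity multiplies $\bm k\cdot(\bm a_-\times\bm a_+)$ with a coefficient
that does not depend on $\bm k$. The term is odd under the reflection in the plane of $\bm p_-$ and
$\bm p_+$, which leaves the visible $\tau$ decay products unchanged, so it drops out of the visible
distribution. It is the null mode of \cite{Ai}. In $B\to K\tau^+\tau^-$ the spin-one amplitude
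supplies a phase reference, and
\begin{equation}
\im(PS^*)=\frac{\im\big(\la w_{PA}\ra\la w_{SA}\ra^*\big)}{|A|^2}\,.
\end{equation}
This works because at fixed $s$ and $\bm k$ the $\tau$ pair is in a pure state.

Eq.~(\ref{solution}) is all that can be learned about $C_{Q_1}$, $C_{Q_2}$ and $C_{10}$ without
hadronic input. A common real factor in the three coefficients can be absorbed into $f_0$ and
$f_+$, and their common phase is unobservable when $V$, $L$ and $U$ are free. The condition
$C_{Q_1}\neq0$ cannot be dropped in general either. If $C_{Q_1}=0$, a small real shift of
$C_{Q_2}/C_{10}$ can be absorbed into $f_0(q^2)$.

In the model III the result can be expressed through the parameters of the Higgs sector. Suppose
that tree level exchange of $h_0$ and $A_0$ through the vertex $\bar s_Lb_R$ dominates. Then
$C_{Q_1}\neq0$ automatically, and eqs.~(\ref{solution}) and (\ref{tree}) give
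\begin{equation}
\frac{\xi_{\tau\tau}}{\xi_{\tau\tau}^*}\;\frac{m_{A_0}^2-m_{h_0}^2}{m_{A_0}^2+m_{h_0}^2}
=\frac{\kappa_1(1+R_2)-\kappa_2(1+R_1)}{\kappa_1(1-R_2)-\kappa_2(1-R_1)}\,.
\label{massratio}
\end{equation}
Even the quark masses cancel here. The modulus measures the ratio $m_{h_0}/m_{A_0}$, which was a
scan parameter in \cite{Iltan}, up to the exchange of the two bosons. For unequal masses the phase
measures that of the $\tau$ Yukawa coupling, modulo $\pi/2$. If the coefficients are loop induced,
as in \cite{Iltan}, eq.~(\ref{massratio}) is modified but eq.~(\ref{solution}) is not. Moreover,
\begin{equation}
\frac VA=\frac{C_9^{eff}(q^2)}{v\,C_{10}}\,,
\end{equation}
where $C_9^{eff}$ is defined to include the dipole and nonlocal terms. The moments therefore
measure this function in modulus and phase, instead of requiring it as input.

Simpler weights are sufficient for some purposes. In the model III, with the same decay mode for
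both $\tau$ leptons, Appendix B gives
\begin{eqnarray}
\la\bm n\cdot(\bm p_-+\bm p_+)\ra&=&-4b\,\re(PV^*)\,,\nonumber\\
\la\bm n\cdot(\eta_-\bm p_+-\eta_+\bm p_-)\ra&=&+4b\,\re(SV^*)\,,
\label{simple}
\end{eqnarray}
where $b$ is a constant of the decay mode. The second moment gives $A_{FB}$ without the $\tau$
direction. For real coefficients, these two weights divided by $-4b$ and $4b$ can replace $w_{PV}$
and $w_{SV}$ in the sum rule.

Our results concern the theoretical error, and we have made no sensitivity study. The decay has
not been observed, so a measurement needs either a strongly enhanced rate or a future facility.
The weights are not optimized. They grow at small $v$ and are much larger for leptonic decays than
for pions. A likelihood fit of eq.~(\ref{rate}) is the natural way to reduce the statistical error.
The lever arm in eq.~(\ref{solution}) comes from $\kappa$, which falls from $1.15$ to $0.64$ across
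the physical region for $m_b-m_s=4.1$ GeV. The determination of $C_{Q_2}$ degrades as
$C_{Q_1}\to0$. Efficiencies that depend on $\bm p_\mp$ must be corrected for. Higher order QED
effects, including Coulomb phases, are not included and limit the accuracy of all the relations.

Our conclusions are as follows.
\begin{itemize}
\item The complex products $SV^*$, $SA^*$, $PV^*$ and $PA^*$ are averages of explicit functions of
the visible momenta, for hadronic and leptonic $\tau$ decays.
\item They obey the sum rule (\ref{sumrule}), which is exact in QCD and is unaffected by the charm
loop and by tensor operators.
\item For $C_{Q_1}C_{10}\neq0$, two $q^2$ bins determine $C_{Q_1}/C_{10}$ and $C_{Q_2}/C_{10}$ with
no hadronic input.
\item The $CP$ phase of $C_{Q_1}/C_{10}$ follows from one bin and needs no strong phase.
\item In the model III the whole amplitude is measurable up to a common phase. For tree level
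exchange the moments also give the mass ratio of the neutral Higgs bosons.
\end{itemize}

\appendix
\section{The model III and the matrix element}

With operators of dimension at most six, and to leading order in QED, the matrix element is the
prefactor $-G\alpha_{em}V_{tb}V_{ts}^*/(2\sqrt2\pi)$ times
\begin{eqnarray}
&&C_{10}\,\la K|\bar s\gamma_\mu(1-\gamma_5)b|B\ra\;\bar\tau\gamma^\mu\gamma_5\tau
+\la K|\bar s(1+\gamma_5)b|B\ra\;\bar\tau(C_{Q_1}+C_{Q_2}\gamma_5)\tau\nonumber\\
&&\quad+\;{\cal V}_\mu\,\bar\tau\gamma^\mu\tau
+p_{K\mu}q_\nu\,\bar\tau\sigma^{\mu\nu}({\cal T}+{\cal T}_5\gamma_5)\tau\,.
\label{general}
\end{eqnarray}
The four-quark and dipole operators reach the leptons only through a photon, so they contribute
only to ${\cal V}_\mu$, together with $C_9$. This includes the charmonium resonances and all
nonfactorizable effects. By Lorentz invariance ${\cal V}_\mu$ is a combination of $p_{K\mu}$ and
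$q_\mu$, and its spatial part is along $\bm n$. The functions ${\cal T}$ and ${\cal T}_5$ come from
the tensor operators.

Only the vector current and the scalar density connect $B$ to $K$. In the $q$ rest frame the
matrix element $J^\mu=\la K|\bar s\gamma^\mu b|B\ra$ has the components
\begin{equation}
J^0=\frac{m_B^2-m_K^2}{\sqrt{q^2}}\,f_0\,,\qquad \bm J=2|\bm p_K|f_+\,\bm n\,.
\end{equation}
For any hadronic final state $F$, the Ward identities of QCD give
\begin{equation}
q^\mu\la F|\bar s\gamma_\mu(1\mp\gamma_5)b|B\ra
=(m_b-m_s)\la F|\bar sb|B\ra\pm(m_b+m_s)\la F|\bar s\gamma_5b|B\ra\,.
\label{ward}
\end{equation}
Hence $\la K|\bar sb|B\ra=H$ and $\eps J^0=\kappa H$.

In the Dirac representation the $\tau^-$ and $\tau^+$ spinors are
\begin{equation}
\begin{pmatrix}\sqrt{E_\tau+m_\tau}\,\chi_-\\ \sqrt{E_\tau-m_\tau}\,\sigma_k\chi_-\end{pmatrix},
\qquad
\begin{pmatrix}-\sqrt{E_\tau-m_\tau}\,\sigma_k\chi_+\\ \sqrt{E_\tau+m_\tau}\,\chi_+\end{pmatrix},
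\qquad E_\tau=\tfrac12\sqrt{q^2}\,.
\end{equation}
Writing $\bar\tau\Gamma\tau=\sqrt{q^2}\,\chi_-^\dagger\hat\Gamma\chi_+$, direct multiplication gives
\begin{equation}
\begin{array}{c|c||c|c}
\Gamma&\hat\Gamma&\Gamma&\hat\Gamma\\ \hline
1&-v\sigma_k&\gamma_5&1\\
\gamma^0&0&\gamma^0\gamma_5&\eps\\
\bm n\cdot\bm\gamma&\Sigma+\eps z\sigma_k&\bm n\cdot\bm\gamma\,\gamma_5&v\,\sigma_k\Sigma\\
\gamma^0\,\bm n\cdot\bm\gamma&\eps\Sigma+z\sigma_k&
\gamma^0\,\bm n\cdot\bm\gamma\,\gamma_5&-vz
\end{array}
\end{equation}
Substitution into eq.~(\ref{general}) yields eqs.~(\ref{Psi}) and (\ref{SPA}). The vector term
contributes $\bm n\cdot\bm{\mathcal V}$ to $V$ and $\eps\,\bm n\cdot\bm{\mathcal V}$ to $L$. The
function ${\cal T}$ contributes only to $V$ and $L$, and ${\cal T}_5$ only to $U$. None of them
enters $S$, $P$ or $A$.

In the model III let $h_0$ and $A_0$ be the neutral components of the doublet without vacuum
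expectation value, taken as mass eigenstates as in \cite{Iltan}. The couplings relevant to
eq.~(\ref{massratio}) are
\begin{equation}
{\cal L}=-\frac{h_0+iA_0}{\sqrt2}\,\big(\xi_{sb}\,\bar s_Lb_R
+\xi_{\tau\tau}\,\bar\tau_L\tau_R\big)+h.c.
\end{equation}
Integrating out the two bosons and collecting the coefficients of $\bar\tau_L\tau_R$ and
$\bar\tau_R\tau_L$ gives the known result~\cite{CMW}
\begin{equation}
C_{Q_1}+C_{Q_2}=N\xi_{\tau\tau}\Big(\frac1{m_{h_0}^2}-\frac1{m_{A_0}^2}\Big)\,,\quad
C_{Q_1}-C_{Q_2}=N\xi_{\tau\tau}^*\Big(\frac1{m_{h_0}^2}+\frac1{m_{A_0}^2}\Big)\,.
\label{tree}
\end{equation}
The common factor $N$ is proportional to $\xi_{sb}$ and includes the QCD running.

\section{The weights appearing in the expressions}

Let the visible particle have energy $E^*$, momentum $p^*$ and direction $\bm a$ in the $\tau$ rest
frame, and put $c=\bm a\cdot\bm e$, $\bm a_\perp=\bm a-c\,\bm e$. In the $q$ rest frame
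\begin{equation}
E=\frac{E^*+vp^*c}{\eps}\,,\qquad \bm p=p^*\bm a_\perp+p_\parallel\,\bm e\,,\qquad
p_\parallel=\frac{p^*c+vE^*}{\eps}\,.
\end{equation}
Averaging over the azimuth of $\bm a$ about $\bm e$ gives, for any function $f(E)$,
\begin{equation}
f\,\bm p\;\to\;\overline{fp_\parallel}\;\bm e+\overline{\alpha c\,fp_\parallel}\;\bm e\,\sigma_e
+\tfrac12\,\overline{\alpha p^*(1-c^2)f}\;\bm\sigma_\perp\,,
\label{master}
\end{equation}
where the bar is the average with $d\mu$, which is uniform in $c$. We need three functions $f$,
each of which selects one term.

For a decay into a neutrino and a hadron of mass $M$ we have~\cite{Tsai}
\begin{equation}
E^*=\frac{m_\tau^2+M^2}{2m_\tau}\,,\quad p^*=\frac{m_\tau^2-M^2}{2m_\tau}\,,\quad
\alpha_{\pi,K}=1\,,\quad \alpha_\rho=\frac{m_\tau^2-2M^2}{m_\tau^2+2M^2}\,.
\end{equation}
The cosine $c=(\eps E-E^*)/(vp^*)$ is measured. Define
\begin{equation}
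\nu=\frac{vE^*}{p^*}\,,\qquad P_2=\frac{3c^2-1}{2}\,,\qquad
\omega=\frac{1-3\nu c+5P_2}{1-\nu^2}\,.
\end{equation}
The three averages in eq.~(\ref{master}) are proportional to those of $f$ times $c+\nu$,
$c(c+\nu)$ and $1-c^2$. Their values are
\begin{equation}
\begin{array}{c|ccc}
f&\overline{f(c+\nu)}&\overline{fc(c+\nu)}&\overline{f(1-c^2)}\\ \hline
3c&1&\nu&0\\
\omega&0&1&0\\
P_2&0&2/15&-2/15
\end{array}
\end{equation}
It follows that eq.~(\ref{dictionary}) is satisfied by
\begin{equation}
\eta=\frac{3c}{\alpha}\,,\quad
\bm d=\eps\,(3c-\nu\omega)\,\frac{\bm p}{p^*}\,,\quad
\bm h=\frac{\eps\,\omega}{\alpha}\,\frac{\bm p}{p^*}\,,\quad
\bm t=\frac{2\omega-15P_2}{\alpha}\,\frac{\bm p}{p^*}\,.
\end{equation}
This requires $\alpha\neq0$ and $\nu\neq1$, which hold in the whole physical region for pions and
kaons. For the $\rho$, neighborhoods of the exceptional values of $M$ can be cut out. Such a cut
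multiplies all moments by the same function of $s$ and so does not affect the sum rule.

For $\tau\to\ell\nu\bar\nu$, neglecting $m_\ell$ and writing $x=2E^*/m_\tau$, the energy
distribution is $2x^2(3-2x)\,dx$ and $\alpha=(1-2x)/(3-2x)$~\cite{Tsai}. The measured quantities are
\begin{equation}
y=\frac{2\eps E}{m_\tau}=x(1+vc)\,,\qquad
\hat{\bm p}=\frac{\eps\,\bm a_\perp+(c+v)\,\bm e}{1+vc}\,.
\end{equation}
For $j=1,2,3$ one finds $\overline{x^j}=\frac7{10},\frac8{15},\frac37$ and
$\overline{\alpha x^j}=-\frac3{10},-\frac4{15},-\frac5{21}$. The remaining averages in
eq.~(\ref{master}) are of polynomials in $c$, and give
\begin{eqnarray}
\bm u_1\equiv-10\,y\,\hat{\bm p}&\to&-7v\,\bm e+\bm e\,\sigma_e+\eps\,\bm\sigma_\perp\,,\nonumber\\
\bm u_2\equiv-\tfrac{45}4\,y^2\hat{\bm p}&\to&-8v\,\bm e+(1+v^2)\,\bm e\,\sigma_e
+\eps\,\bm\sigma_\perp\,,\\
\bm u_3\equiv-63\,y^3\hat{\bm p}&\to&-9v(5+v^2)\,\bm e+(5+13v^2)\,\bm e\,\sigma_e
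+(5+v^2)\,\eps\,\bm\sigma_\perp\,.\nonumber
\end{eqnarray}
In the same way $y\to(7-v\sigma_e)/10$. For $0<v<1$ these relations are inverted by
\begin{equation}
\begin{aligned}
\eta&=\frac{7-10y}{v}\,, &\qquad
\bm d&=\frac{\bm u_3-12\bm u_2+(7-v^2)\bm u_1}{2v\eps^2}\,,\\
\bm h&=\frac{\bm u_2-\bm u_1+v\bm d}{v^2}\,, &
\bm t&=\frac{\bm u_1+7v\bm d-\bm h}{\eps}\,.
\end{aligned}
\end{equation}

It remains to derive eq.~(\ref{simple}). Taking $f=1$ in eq.~(\ref{master}),
\begin{equation}
\bm p\to\frac{v\overline{E^*}}{\eps}\,\bm e+b\Big(\bm\sigma_\perp+\frac{\bm e\,\sigma_e}{\eps}\Big)\,,
\qquad b=\tfrac13\,\overline{\alpha p^*}\,,
\end{equation}
with $b=-m_\tau/20$ for leptonic decays. The $\bm\sigma_\perp$ terms contribute
$-\frac83b\,\re(PV^*)$ and $\frac83b\,\re(SV^*)$ to the two moments, by eq.~(\ref{traces}). For
$U=0$ and $L=\eps V$,
\begin{eqnarray}
\tfrac12\tr\big[\sigma_k\Psi\Psi^\dagger+\Psi\sigma_k\Psi^\dagger\big]
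&=&-4\,\re\big[P(S+\eps zV)^*\big]\,,\nonumber\\
\tfrac12\tr\big[\sigma_k\Psi\sigma_k\Psi^\dagger\big]
&=&|P|^2+|S+\eps zV|^2-(1-z^2)\big(|V|^2+|A|^2\big)\,.
\end{eqnarray}
The $\bm e\,\sigma_e$ terms are the $z$ averages of these two expressions, multiplied by $bz/\eps$
and $2bz/\eps$ respectively. They add $-\frac43b\,\re(PV^*)$ and $\frac43b\,\re(SV^*)$. The spin
independent term cancels between the two $\tau$ leptons in the first moment. In the second it is
proportional to $z(1-z^2)\,\re(VA^*)$, which averages to zero. Adding the contributions gives
eq.~(\ref{simple}).

\begin{thebibliography}{99}
\bibitem{Belle} Belle and Belle II Collaborations, M. Abumusabh et al., arXiv:2603.24437.
\bibitem{Balta} G. Balt\`a, A. Crivellin, R. Escribano, J. Matias and M. Novoa-Brunet,
arXiv:2605.21291; G. Balt\`a, A. Crivellin, J. Matias and M. Novoa-Brunet, arXiv:2609.40072.
\bibitem{ASOK} T. M. Aliev, M. Savc{\i}, A. \"Ozpineci and H. Koru,
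{\it J. Phys.} {\bf G24} (1998) 49.
\bibitem{Demir} D. A. Demir, K. A. Olive and M. B. Voloshin,
{\it Phys. Rev.} {\bf D66} (2002) 034015.
\bibitem{Iltan} E. O. Iltan, {\it $B\to K\tau^+\tau^-$ decay in the general two Higgs doublet
model}, hep-ph/0102061.
\bibitem{BHP} C. Bobeth, G. Hiller and G. Piranishvili, {\it JHEP} {\bf 12} (2007) 040.
\bibitem{CMW} A. Crivellin, D. M\"uller and C. Wiegand, arXiv:1903.10440.
\bibitem{Aliev} T. M. Aliev, M. K. \c{C}akmak, A. \"Ozpineci and M. Savc{\i},
{\it Phys. Rev.} {\bf D64} (2001) 055007.
\bibitem{CGCJ} S. R. Choudhury, N. Gaur, A. S. Cornell and G. C. Joshi,
{\it Phys. Rev.} {\bf D68} (2003) 054016; hep-ph/0307276.
\bibitem{Kamenik} J. F. Kamenik, S. Monteil, A. Semkiv and L. Vale Silva, arXiv:1705.11106.
\bibitem{PS} Z. Polonsky and A. Smolkovi\v{c}, arXiv:2612.15353.
\bibitem{MMRV} J. Matias, F. Mescia, M. Ramon and J. Virto, {\it JHEP} {\bf 04} (2012) 104.
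\bibitem{Alonso} R. Alonso, J. Martin Camalich and S. Westhoff, arXiv:1702.02773.
\bibitem{Penalva} N. Penalva, E. Hern\'andez and J. Nieves, arXiv:2201.05537.
\bibitem{Kuhn} J. H. K\"uhn, {\it Phys. Lett.} {\bf B313} (1993) 458.
\bibitem{Ai} T. Ai, Q. Bi, Y. He, Z. Li, J. Liu and X.-P. Wang, arXiv:2607.28346.
\bibitem{Beaujean} F. Beaujean, M. Chrz\k{a}szcz, N. Serra and D. van Dyk,
{\it Phys. Rev.} {\bf D91} (2015) 114012.
\bibitem{Valencia} G. Valencia, {\it Phys. Rev.} {\bf D39} (1989) 3339.
\bibitem{Altmannshofer} W. Altmannshofer, P. Ball, A. Bharucha, A. J. Buras, D. M. Straub and
M. Wick, {\it JHEP} {\bf 01} (2009) 019.
\bibitem{Tsai} Y.-S. Tsai, {\it Phys. Rev.} {\bf D4} (1971) 2821.
\bibitem{HPQCD} W. G. Parrott, C. Bouchard and C. T. H. Davies,
{\it Phys. Rev.} {\bf D107} (2023) 014510.
\end{thebibliography}
\end{document}
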